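\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\cov}{\preccurlyeq}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A fractal Jarn\'ik--Andrews theorem in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $s$-dimensional subset of a positively curved hypersurface in $\R^d$ generates an additive group of Hausdorff dimension at least $\min\{\frac{d+1}{d-1}s,\,s+1\}$. This is sharp for all $d$ and $s$. The proof combines decoupling with a dot product estimate for approximate groups.
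\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\R^d$, $d\geq2$, be a $C^3$ hypersurface whose second fundamental form is definite at every point, such as a sphere or an elliptic paraboloid. For $K\subset\Sigma$, write $NK=K+\dots+K$ for the $N$-fold sumset and $\langle K\rangle$ for the additive group generated by $K$. Curvature should force these sets to be much larger than $K$.

\begin{problem}
\label{problem}
If $K\subset\Sigma$ is a Borel set with $\hd K=s$, how small can $\hd\langle K\rangle$ be? In other words, how large can the intersection of $\Sigma$ with a subgroup of a given dimension be?
\end{problem}

The corresponding question for lattices is classical. By theorems of Jarn\'ik \cite{Jarnik} for $d=2$ and Andrews \cite{Andrews} for general $d$, a lattice of covolume $1/M$ has $O(M^{\frac{d-1}{d+1}})$ points on a fixed compact strictly convex hypersurface, unless these points lie in a hyperplane. Borel subgroups exist in every Hausdorff dimension \cite{EV}, but they need not resemble a lattice of bounded rank at any scale.

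Orponen \cite{Orponen} studied sumsets of fractal subsets of the parabola. For this curve, Orponen, Puliatti and Py\"or\"al\"a \cite{OPP} showed that the answer is $\min\{3s,s+1\}$, by estimating high moments of Fourier transforms of Frostman measures. Related moment estimates appear in \cite{DW,OWY} for planar curves and in \cite{Demeter} for the cone in $\R^3$. In higher dimensions, the decoupling theorem \cite{BD} leads to the lower bound $s+\frac{s}{d-1}$. As far as we know, the sharp bound was open. We determine it for every $d$ and $s$.

\begin{theorem}
\label{main}
Let $K\subset\Sigma$ be a Borel set with $\hd K=s>0$. Then
\begin{equation}
\label{main-bound}
\lim_{N\to\infty}\hd (NK)\geq\min\Big\{\frac{d+1}{d-1}\,s,\ s+1\Big\}.
\end{equation}
Conversely, for each $0<s\leq d-1$ the paraboloid contains a compact set $K$ of dimension $s$ such that $\hd\langle K\rangle$ equals the right side of \eqref{main-bound}.
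\end{theorem}

Taking $K=\Sigma\cap(x+G)$ gives the following statement, with Andrews' exponent.

\begin{corollary}
Let $G\subset\R^d$ be a Borel subgroup with $\hd G=t$. Then for all $x\in\R^d$,
\[
\hd\big(\Sigma\cap(x+G)\big)\leq\max\Big\{\frac{d-1}{d+1}\,t,\ t-1\Big\}.
\]
For the paraboloid, equality occurs for every $0\leq t\leq d$.
\end{corollary}

We deduce \eqref{main-bound} from a discretized estimate. Put $n=d-1$. Fix a $C^3$ function $\phi$ on the closed ball of radius $2$ in $\R^n$ with positive definite Hessian, and let $\Gamma(\xi)=(\xi,\phi(\xi))$. We write $|X|_\de$ for the $\de$-covering number of $X$.

\begin{theorem}
\label{discrete}
Given $0<s\leq n$ and $\eta>0$, there are $M\in\mathbb N$ and $\chi>0$ such that the following holds for all small $\de$. Let $S_0,\dots,S_M$ be nonempty $\de$-separated subsets of the unit ball of $\R^n$ such that
\begin{enumerate}
\item[(i)] $|S_j\cap B(\xi,r)|\leq\de^{-\chi}r^s|S_j|$ for all $j$, all $\xi$ and all $r\geq\de$;
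\item[(ii)] $|\det(\nabla\phi(\xi_i)-\nabla\phi(\xi_0))_{i=1}^n|\geq\de^\chi$ whenever $\xi_i\in S_{j_i}$ with $j_0,\dots,j_n$ distinct.
\end{enumerate}
Suppose that $A\subset B^d(0,\de^{-\chi})$ contains a translate of each $\Gamma(S_j)$, and that $|A+A|_\de\leq\de^{-\chi}|A|_\de$. Then
\[
|A|_\de\geq\de^{-\min\{1,2s/n\}+\eta}\min_j|S_j|.
\]
\end{theorem}

For $d\geq4$ the transversality assumption (ii) cannot be dropped. For the same reason, Theorem \ref{main} cannot be reached through uniform moment estimates for Frostman measures, as it was in the plane. See Remark \ref{narrow}.

Here is the idea of the proof. Suppose that $|A|_\de\approx\de^{-\e}|S_j|$ with $\e<1$ as small as possible. Comparing $A$ with its coarsenings gives a two-ends condition at every scale. We then count the points of $S=S_0$ separately above and below the scale $\de^{1/2}$.

Above $\de^{1/2}$ we use decoupling. Below $\de^{1/2}$ the hypersurface is flat, and we use transversality to bound the part $T$ of $A$ that lies in a tangent plane. Each count gives $\de^{-n\e/2}$, so their product yields only $\e\geq s/n$. The main point is that the product of the two counts is itself at most about $\de^{-n\e/2}$. This is because the dot products between $T$ and the differences of slopes $\nabla\phi(\xi)$, $\xi\in S$, fall in a small approximate subgroup of $\R$. We prove a sharp estimate for such triples in every dimension, starting from the $ABC$ sum-product theorem of Orponen and Shmerkin \cite{OS}. It lets us split the count into $n$ one-dimensional problems, each contributing $\de^{-\e/2}$.

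Several ingredients have antecedents. Two-ends reductions go back to Wolff \cite{Wolff}, and combining a two-ends incidence bound with decoupling is a technique of Wang and Wu \cite{WW}. The induction in Lemma \ref{clifford} adapts the proof of Clifford's theorem for semistable vector bundles \cite{BGN}. Lemma \ref{roof} is a continuous relative of Mann's theorem \cite{Mann}, and the splitting in its proof parallels the multiscale decompositions in \cite{OS,RW}. We work with coarse dimensions as in \cite{Hrushovski}, and Lemma \ref{windows} is a form of the local entropy averages of \cite{HS}. A different higher-dimensional $ABC$ theorem is proved in \cite{OS2}.

\medskip

\noindent{\bf Organization of the paper.} Section 2 collects facts on approximate groups, the theorems that we quote, and a one-dimensional inequality. The dot product estimate is in Section 3, and the two-ends reduction is in Section 4. Sections 5 and 6 treat the coarse and the fine scales and complete the proof of Theorem \ref{discrete}. Theorem \ref{main} is proved in Section 7.

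\medskip

\noindent{\bf Notations:}

\noindent$\bullet$ From now on $\de$ runs through a sequence tending to $0$. Sets, points and subspaces may depend on $\de$, and limits are taken along a fixed nonprincipal ultrafilter. An estimate valid for every choice of points or subspaces is automatically uniform, since we may make the worst choice for each $\de$.

\noindent$\bullet$ $a\lessapprox b$ means $a\leq\de^{-o(1)}b$, and $a\approx b$ means $a\lessapprox b\lessapprox a$. We put $\dim X=\lim\log|X|_\de/\log(1/\de)$. For a subspace, $\dim$ has its usual meaning.

\noindent$\bullet$ Given one sequence for each $k\in\mathbb N$, we may take from the $k$th sequence a term for which the first $k$ relevant estimates hold with errors of at most $1/k$ in the exponents. We call this \emph{diagonalizing}, or letting $k\to\infty$ \emph{slowly}.

\noindent$\bullet$ $B(r)$ is the open ball of radius $r$ about $0$, and $\pi_W$ is the orthogonal projection onto $W$. The symbol $|X|$ denotes cardinality or Lebesgue measure.

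\section{Preliminaries}

\subsection{Approximate groups}

Write $X\cov G$ if $X$ can be covered by $\lessapprox1$ translates of $G$. Two sets are \emph{equivalent} if this relation holds in both directions.

\begin{definition}
A \emph{group at scale $\de$} is a symmetric open subset $G$ of a Euclidean space such that $B(\de)\subset G\subset B(\de^{-o(1)})$ and $G+G\cov G$. For groups $G,H$ put
\[
G\wedge H=(G+G)\cap(H+H),\qquad [G:H]=\dim G-\dim(G\wedge H).
\]
\end{definition}

Until Section 7 the word ``group'' has this meaning. Symmetric open convex sets of admissible size are groups, and for them $\wedge$ is equivalent to $\cap$. Since $G+B(\de)\cov G$, the dimension of a group can also be read from its measure.

\begin{lemma}
\label{calculus}
Let $G,H$ be groups.
\begin{enumerate}
\item $G+H$ and $G\wedge H$ are groups. If $X\cov G$ and $X\cov H$, then $X\cov G\wedge H$.
\item The least number of translates of $H$ that cover $G$ is $\approx\de^{-[G:H]}$.
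\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in(x+G)\cap(y+H)$, then this intersection lies in $z+G\wedge H$. This proves the second assertion of (1), which implies that $G\wedge H$ is a group. It also gives the lower bound in (2). The assertion about $G+H$ is clear. For the upper bound in (2), take a maximal disjoint family of sets $x+G\wedge H$ with $x\in G$. It has at most $|G+G+G|/|G\wedge H|$ members, and the sets $x+G\wedge H+G\wedge H$ cover $G$.
\end{proof}

Let $W$ be a subspace. Then $\pi_WG$ is a group in $W$. We write $G\wedge W$ for $G\wedge((W+B(\de))\cap B(1))$, regarded as a group in $W$ by projection. By Lemma \ref{calculus},
\begin{equation}
\label{rank}
\dim G=\dim(G\wedge W)+\dim\pi_{W^\perp}G.
\end{equation}

\subsection{Windows and blow-ups}

A \emph{window} is an interval $J=[a,b]\subset[0,1]$ of positive length. The set
\[
G_J=\de^{-a}(G\wedge B(\de^a))+B(\de^{b-a})
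\]
is a group at scale $\de^{|J|}$. We compute its dimension, and those of its sections and projections, from covering numbers at scale $\de^{|J|}$, but we still divide by $\log(1/\de)$. Thus $\dim G_J=\dim(G\wedge B(\de^a))-\dim(G\wedge B(\de^b))$ is additive in $J$. A window of $G_J$ is equivalent to the corresponding window of $G$.

\begin{lemma}
\label{windows}
Let $G$ be a group and $W$ a subspace.
\begin{enumerate}
\item $(G\wedge W)_J\cov G_J\wedge W$ and $\pi_WG_J\cov(\pi_WG)_J$.
\item As functions of $J$, $\dim(G_J\wedge W)$ is subadditive and $\dim\pi_WG_J$ is superadditive.
\item For a convex group $U$ there are a finite partition of $[0,1]$ into windows $J$, and subspaces $V_J$, such that
\[
\dim U=\sum_J|J|\dim V_J,\qquad \dim(G\wedge U)\leq\sum_J\dim(G_J\wedge V_J).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definitions. Applying it to the windows of $G_J$ and using additivity gives (2). In (3), $U$ is equivalent to an ellipsoid with semi-axes $\de^{a_l}$, where $0\leq a_l\leq1$. Cut $[0,1]$ at the points $a_l$, and let $V_J$ be the span of the axes with $a_l\leq\min J$. Then $U_J$ is equivalent to the $\de^{|J|}$-neighborhood of $V_J\cap B(1)$, and $(G\wedge U)_J\cov G_J\wedge V_J$. Now sum over $J$.
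\end{proof}

\begin{lemma}
\label{density}
Let $q$ be a superadditive or subadditive function of windows with $q(J)=O(|J|)$. There is a bounded function $q'$ such that the following holds for almost every $a$. Let $J_k$ be the dyadic interval of length $2^{-k}$ containing $a$, and let $L_k:[0,1]\to J_k$ be the increasing affine bijection. Then
\[
2^kq(L_kI)\to q'(a)|I|\qquad\text{for every window }I.
\]
If $q$ is additive, then $q(J)=\int_Jq'$.
\end{lemma}

\begin{proof}
Suppose that $q$ is superadditive. Then $2^kq(J_k)$ is a bounded supermartingale, so it has an almost everywhere limit $q'$, and $q(J)\geq\int_Jq'$ for every window $J$. At a Lebesgue point of $q'$ this gives the required lower bound for $I$ and for the components of $[0,1]\setminus I$. Since $2^kq(J_k)\to q'(a)$, superadditivity gives the upper bound. The other cases follow by considering $-q$.
\end{proof}

To \emph{blow up} $G$ at $a$, we diagonalize the sequences $G_{J_k}$. The result is a group at the new scale $\de^{2^{-k}}$, which we rename $\de$, and dimensions are normalized by this new scale. The functions $q$ that we use are built from covering numbers, possibly maximized or minimized over subspaces of a given dimension, and they are Lipschitz in the endpoints of the window. By diagonalizing over rational windows, we can therefore arrange that finitely many such functions become exactly $I\mapsto q'(a)|I|$ after the blow-up. Relations $\cov$ that hold uniformly in each $J_k$ are preserved as well.

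\subsection{Three known theorems}

\begin{theorem}[\cite{BD}]
\label{decoupling}
Let $j\geq1$ and $p=2+4/j$. Suppose that the functions $f_\tau$ have Fourier supports in the $O(r^2)$-neighborhoods of boundedly overlapping $O(r)$-caps $\tau$ of a bounded piece of the paraboloid in $\R^{j+1}$. Then for all $\kappa>0$,
\[
\Big\|\sum_\tau f_\tau\Big\|_p\lesssim_\kappa r^{-\kappa}\Big(\sum_\tau\|f_\tau\|_p^2\Big)^{1/2}.
\]
\end{theorem}

By Fubini's theorem and Minkowski's inequality, the same holds in $\R^d$ for functions with Fourier supports in the cylinders over these neighborhoods.

\begin{theorem}[\cite{OS}, Theorem 1.7]
\label{abc}
Let $0<\beta\leq\alpha<1$ and $\alpha-\beta<\gamma\leq1$. There is $\chi>0$ such that the following holds for small $\de$. Let $A,B\subset\de\Z\cap[0,1]$ and $C\subset\de\Z\cap[1,2]$ be nonempty, with $|A|\leq\de^{-\alpha}$. Suppose that every interval of radius $r\in[\de,1]$ contains at most $\de^{-\chi}r^\beta|B|$ points of $B$ and at most $\de^{-\chi}r^\gamma|C|$ points of $C$. Then $|A+cB|_\de\geq\de^{-\chi}|A|$ for some $c\in C$.
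\end{theorem}

The last result is the weighted Balog--Szemer\'edi--Gowers theorem.

\begin{theorem}[\cite{Tao}, Section 1.4]
\label{bsg}
Let $\nu$ be a finitely supported symmetric probability measure on $\Z^d$ with $\|\nu*\nu\|_2\geq L^{-1}\|\nu\|_2$, where $L\geq2$. Then there is a symmetric set $H\ni0$ such that $H+H$ is covered by $L^{O(1)}$ translates of $H$, $|H|\leq L^{O(1)}\|\nu\|_2^{-2}$, and $\nu(x+H)\geq L^{-O(1)}$ for some $x$.
\end{theorem}

\subsection{A one-dimensional inequality}

\begin{lemma}
\label{roof}
Let $0\leq\e<1$, and let $c,\theta,e:[0,L]\to[0,1]$ be measurable functions with
\begin{equation}
\label{roof-1}
\int_0^te\leq\e t,\qquad\int_0^t\theta\leq\e t,\qquad\int_t^Lc\leq\e(L-t)\qquad(0\leq t\leq L).
\end{equation}
Suppose that for almost every pair $u<w$ with $c(u)>0$ and $\theta(w)>0$,
\begin{equation}
\label{roof-2}
e(w-u)\geq\min\{1,c(u)+\theta(w)\}.
\end{equation}
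Then $\int_0^L(c+\theta)\leq\e L$.
\end{lemma}

\begin{proof}
We may assume $\e>0$. Put $g(t)=\int_0^t(c-\theta)$, and let
\[
h(t)=\min_{t'}\big(g(t')+\e|t-t'|\big)
\]
be its largest $\e$-Lipschitz minorant. By \eqref{roof-1}, the closed set $Z=\{g=h\}$ contains $0$ and $L$.

We first show that $c+\theta\leq\e$ almost everywhere on $Z$. There $|c-\theta|=|h'|\leq\e$, which suffices if $c$ or $\theta$ vanishes. Suppose that both are positive at $w$. We may assume that $w$ is a Lebesgue point of $c$ and that \eqref{roof-2} holds for almost every $u<w$ with $c(u)>0$. Average over $u\in(w-r,w)$ and let $r\to0$. This gives $\e\geq\min\{1,c(w)+\theta(w)\}$, and hence $c(w)+\theta(w)\leq\e$.

It remains to show that $\int_a^b(c+\theta)\leq\e(b-a)$ for each component $(a,b)$ of $[0,L]\setminus Z$. If $c$ or $\theta$ vanishes almost everywhere on $(a,b)$, the integral equals $|h(b)-h(a)|$ and we are done. So suppose that neither does. The minimum defining $h(t)$ is attained in $Z$. Hence on $(a,b)$,
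\[
g(t)>h(t)=\min\{g(a)+\e(t-a),\ g(b)+\e(b-t)\}.
\]
Let $t_0$ be the point where these two lines cross. For almost every $w\in(a,b)$ with $\theta(w)>0$, \eqref{roof-2} gives $\int_a^wc\leq\int_0^{w-a}e$. So $g(w)\leq g(a)+\e(w-a)$, which forces $w>t_0$. Symmetrically, $u<t_0$ for almost every $u\in(a,b)$ with $c(u)>0$.

Thus $e(w-u)\geq\max\{c(u),\theta(w)\}$ for almost all $u,w\in(a,b)$ with $c(u)\theta(w)>0$. We claim that for $0<\la<1$,
\[
|\{e>\la\}\cap(0,b-a)|\geq|\{c>\la\}\cap(a,b)|+|\{\theta>\la\}\cap(a,b)|.
\]
Call the two sets on the right $U$ and $W$. If both have positive measure, then $e>\la$ almost everywhere on $\{\mathbf 1_W*\mathbf 1_{-U}>0\}$. This set contains all differences of density points of $W$ and $U$, so the Brunn--Minkowski inequality on $\R$ applies. If $U$ is null, use the translate $W-u$ for one typical $u\in(a,b)$ with $c(u)>0$. The case where $W$ is null is symmetric. Integrating the claim in $\la$ gives $\int_a^b(c+\theta)\leq\int_0^{b-a}e\leq\e(b-a)$.
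\end{proof}

\section{A dot product estimate}

\begin{definition}
Let $0\leq e<1$. Two groups $X,Y$ in a Euclidean space form an \emph{$e$-pair} if there is a group $E$ in $\R$ such that
\[
y\cdot X\cov E\quad\text{for all }y\in Y,\qquad\dim(E\wedge B(\de^{1-h}))\leq eh\quad\text{for all }0\leq h\leq1.
\]
\end{definition}

For a window $J$ put $J^*=1-J$. If $(X,Y)$ is an $e$-pair, then so are
\begin{equation}
\label{inherit}
(X\wedge W,\pi_WY),\qquad(\pi_WX,Y\wedge W),\qquad(X_J,Y_{J^*}).
\end{equation}
For the first two we keep the same $E$. The third is a pair at scale $\de^{|J|}$, with $E$ replaced by $E_{[1-|J|,1]}$, by Lemma \ref{calculus}(1). Hence blowing up $X$ at $a$ and $Y$ at $1-a$ again gives an $e$-pair.

\subsection{An induction on the dimension}

Define
\[
Q(J,W)=\dim\pi_{W^\perp}X_J+\dim\pi_WY_{J^*}.
\]
This quantity vanishes when $X_J$ lies in $W$ and $Y_{J^*}$ lies in $W^\perp$.

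\begin{lemma}
\label{clifford}
Let $(X,Y)$ be an $e$-pair in $\R^n$. Let $q_0,\dots,q_n$ be real numbers such that $Q(J,W)\geq q_{\dim W}|J|$ for all $J$ and $W$. Then there are $0\leq j\leq j'\leq n$ with
\[
q_j+q_{j'}\leq e(j'-j).
\]
\end{lemma}

\begin{proof}
The functions $J\mapsto\min_{\dim W=j}Q(J,W)$ are superadditive. After blowing up and increasing the $q_j$, we may assume that they equal $q_j|J|$. In particular $\dim X_J=q_0|J|$ and $\dim Y_J=q_n|J|$. If $q_0=0$ or $q_n=0$, take $j=j'=0$ or $j=j'=n$, respectively. So assume $q_0,q_n>0$. For all balls $B$ of radius $r\in[\de,1]$,
\begin{equation}
\label{frostman}
|X\cap B|\lessapprox r^{q_0}|X|,\qquad|Y\cap B|\lessapprox r^{q_n}|Y|.
\end{equation}

By \eqref{frostman} there is $y\in Y$ with $|y|\gtrapprox1$. The projection of $X$ onto the line $\R y$ has dimension at most $e$.

The group $Y$ has such a projection too. Indeed, for each $y\in Y$, a proportion $\gtrapprox1$ of the points $x\in X+X$ satisfy $x\cdot y\in E+E$. By Fubini's theorem and \eqref{frostman}, there are a point $x$ with $|x|\gtrapprox1$ and a set $Y'\subset Y$ with $|Y'|\gtrapprox|Y|$ such that $x\cdot Y'\subset E+E$. The packing argument of Lemma \ref{calculus} gives $Y\cov Y'-Y'$, so $x\cdot Y\cov E$.

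Taking $W=\R x$ and $W=y^\perp$, we obtain
\begin{equation}
\label{ends}
q_1\leq q_0+e,\qquad q_{n-1}\leq q_n+e.
\end{equation}

\emph{The case $n=1$.} We have just seen that $q_0\leq e$, and we must show that $q_0+q_1\leq e$. Suppose not. Passing to equivalent groups, assume $X,Y,E\subset B(1)$. By \eqref{frostman} there is $r\approx1$ such that $[r,2r]$ contains a proportion $\gtrapprox1$ of $Y$. Apply Theorem \ref{abc} to discretizations of $E\cap[0,1]$, $rX\cap[0,1]$ and $r^{-1}Y\cap[1,2]$, with $\beta=q_0$, $\gamma=q_1$ and $\alpha$ slightly larger than $e$. We obtain $y\in Y$ with $\dim(E+yX)>\dim E$. This contradicts $yX\cov E$.

\emph{The case $n\geq2$.} Choose $1\leq i\leq n-1$ minimizing $q_i$, and a subspace $W$ of dimension $i$ with $Q([0,1],W)=q_i$. Put
\[
\alpha(J)=\dim X_J-\dim(X\wedge W)_J,\qquad\beta(J)=\dim Y_{J^*}-\dim(Y\wedge W^\perp)_{J^*}.
\]
These functions are additive, and $\alpha([0,1])+\beta([0,1])=q_i$ by \eqref{rank}. Let $Q_1$ and $Q_2$ be the functions $Q$ for the pair $(X\wedge W,\pi_WY)$ in $W$ and the pair $(\pi_{W^\perp}X,Y\wedge W^\perp)$ in $W^\perp$. For $V\subset W$, Lemma \ref{windows}(1) and \eqref{rank} give
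\[
Q_1(J,V)\geq\dim(X\wedge W)_J-\dim(X_J\wedge V)+\dim\pi_VY_{J^*}=Q(J,V)-\alpha(J).
\]
In the same way, $Q_2(J,V)\geq Q(J,W+V)-\beta(J)$ for $V\subset W^\perp$.

Blow up both pairs at a point where the densities satisfy $\alpha'+\beta'\leq q_i$. They then satisfy the hypothesis of the lemma with the numbers $q_j-\alpha'$ and $q_{i+j}-\beta'$, respectively. By induction there are $j\leq j'\leq i\leq l\leq l'$ such that
\begin{equation}
\label{four}
q_j+q_{j'}+q_l+q_{l'}\leq e(j'-j)+e(l'-l)+2q_i.
\end{equation}
We have $q_{j'}\geq q_i-e(i-j')$. For $j'\geq1$ this follows from the choice of $i$, and for $j'=0$ it follows from $q_i\leq q_1$ and \eqref{ends}. Similarly $q_l\geq q_i-e(l-i)$. Substituting in \eqref{four} gives $q_j+q_{l'}\leq e(l'-j)$.
\end{proof}

\subsection{Spread groups}

We say that a group $X$ is \emph{$\theta$-spread} if $\dim\pi_WX_J\geq\theta|J|\dim W$ for all windows $J$ and all subspaces $W$ of its ambient space. This property passes to windows, projections and blow-ups.

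\begin{proposition}
\label{dot}
Let $(X,Y)$ be an $e$-pair in $\R^n$, where $X$ is $\theta$-spread and $\theta>0$. Then for every convex group $U$,
\[
\dim(Y\wedge U)\leq(e-\theta)_+\dim U.
\]
\end{proposition}

\begin{proof}
Put $c=(e-\theta)_+$. We first prove $\dim Y\leq nc$ by induction on $n$, the case $n=0$ being trivial. If this fails, then after a blow-up $\dim Y_J=(nc+\kappa)|J|$ for some $\kappa>0$. Let $\dim W=j\geq1$. The induction hypothesis for the pair $(\pi_{W^\perp}X_J,Y_{J^*}\wedge W^\perp)$ gives $\dim(Y_{J^*}\wedge W^\perp)\leq(n-j)c|J|$. Hence $\dim\pi_WY_{J^*}\geq(jc+\kappa)|J|$, and Lemma \ref{clifford} applies with
\[
q_0=n\theta,\qquad q_j=(n-j)\theta+jc+\kappa\quad(j\geq1).
\]
But $2q_0>0$, and for $j\leq j'$ with $j'\geq1$ we have
\[
q_j+q_{j'}\geq(n-j)\theta+j'c+\kappa>(j'-j)e.
\]
This is a contradiction.

Applying what we have proved to $(\pi_VX_{J^*},Y_J\wedge V)$ gives $\dim(Y_J\wedge V)\leq c|J|\dim V$ for all $J$ and $V$. Lemma \ref{windows}(3) finishes the proof.
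\end{proof}

We will pair one group $Y$ with several groups at once.

\begin{corollary}
\label{several}
Let $Y$ be a group in $\R^n$, let $0\leq k\leq n$, and let $0\leq c_1\leq\dots\leq c_k\leq\la$. For each $i\leq k$, suppose that $V_i$ is a subspace with $\dim V_i\geq i$, and that $(X_i,\pi_{V_i}Y)$ is an $e_i$-pair in $V_i$. Suppose also that $X_i$ is $\theta_i$-spread, with $\theta_i>0$ and $e_i-\theta_i\leq c_i$. Then there are a window $J$ and a subspace $V$ such that
\[
\dim\pi_{V^\perp}Y_J+\la|J|\dim V\leq\big(c_1+\dots+c_k+(n-k)\la\big)|J|.
\]
\end{corollary}

\begin{proof}
Let $U_0=B(1)$ and $U_i=\{y\in U_{i-1}:|\pi_{V_i}y|<\de\}$. Put $d_i=\dim U_i$, so that $d_0=n$ and $d_i\leq n-i$. By Proposition \ref{dot},
\[
[Y\wedge U_{i-1}:U_i]=\dim\pi_{V_i}(Y\wedge U_{i-1})\leq c_i\dim\pi_{V_i}U_{i-1}=c_i(d_{i-1}-d_i).
\]
Summation by parts gives
\[
[Y:U_k]+\la d_k\leq\sum_{i\leq k}c_i(d_{i-1}-d_i)+\la d_k\leq\sum_{i\leq k}c_i+(n-k)\la.
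\]
By Lemma \ref{windows}(3) and \eqref{rank}, the left side is at least $\sum_J(\dim\pi_{V_J^\perp}Y_J+\la|J|\dim V_J)$ for some partition of $[0,1]$. One of these windows has the required property.
\end{proof}

\section{A two-ends reduction}

We now start the proof of Theorem \ref{discrete}, with $\phi$ and $s$ fixed.

\subsection{An extremal configuration}

\begin{definition}
A \emph{configuration} consists of a group $A$ in $\R^d$ and nonempty $\de$-separated sets $S_0,S_1,\ldots\subset B(1+o(1))\subset\R^n$ such that, for each fixed choice of indices,
\begin{enumerate}
\item[(C1)] $|S_j\cap B(\xi,r)|\lessapprox r^s|S_j|$ for all $\xi$ and all $r\geq\de$;
\item[(C2)] $|\det(\nabla\phi(\xi_i)-\nabla\phi(\xi_0))_{i=1}^n|\gtrapprox1$ if $\xi_i\in S_{j_i}$ and $j_0,\dots,j_n$ are distinct;
\item[(C3)] $\Gamma(S_j)$ lies in a translate of $A$.
\end{enumerate}
Its \emph{defect} is $\sup_j(\dim A-\dim S_j)$.
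\end{definition}

\begin{proposition}
\label{defect}
Every configuration has defect at least $\min\{1,2s/n\}$.
\end{proposition}

This implies Theorem \ref{discrete}. Indeed, if the theorem fails, take counterexamples with $M\to\infty$ and $\chi,\de\to0$. By the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma \cite{TV}, $A-A+B(\de)$ is a group with the same dimension as $A$. We obtain a configuration of defect at most $\min\{1,2s/n\}-\eta$.

Let $\e\geq0$ be the infimum of all defects. We assume that $\e<1$, and we must show that $s\leq n\e/2$. By diagonalizing, we can fix a configuration with defect exactly $\e$.

For $z=(\zeta,z_d)\in\R^n\times\R$ put $\pi z=\zeta$ and $\ell_\xi(z)=z_d-\nabla\phi(\xi)\cdot\zeta$. Define the tangent plates
\[
P_\xi(v,w)=\{z:|\pi z|<\de^v,\ |\ell_\xi(z)|<\de^w\},\qquad0\leq v\leq w\leq1.
\]
We ignore constant dilations of convex sets, which do not affect dimensions.

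\begin{lemma}
\label{uniform}
We may assume that there are Lipschitz functions $m$ and $F$ such that, for all $j$ and all $\xi\in S_j$,
\[
|S_j\cap B(\xi,\de^u)|\approx\de^{m(u)-m(1)},\qquad\dim(A\wedge P_\xi(v,w))=F(v,w).
\]
Here $m(0)=0$, $m(u)\geq su$, and $F(0,0)-m(1)=\e$.
\end{lemma}

\begin{proof}
Fix $j$ and finitely many rational parameters. First pigeonhole the measures $|A\wedge P_\xi(v,w)|$. Then pigeonhole the numbers of points in dyadic $\de^u$-cubes, from small cubes to large ones. This keeps a proportion $\gtrapprox1$ of $S_j$. Letting the number of parameters tend to infinity slowly, we obtain the two formulas with functions $m_j,F_j$ that are Lipschitz uniformly in $j$.

Pass to a subsequence of the indices $j$ along which these functions converge uniformly. Then replace $S_j$ by $S_{j+k}$, where $k\to\infty$ slowly. The result is a configuration with common functions $m,F$. Its defect is at most $\e$, so it equals $\e$. The bound $m(u)\geq su$ is (C1).
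\end{proof}

By Lemma \ref{calculus}, the increments of $F$ have the following meaning. For $v\leq v'\leq w\leq w'$,
\begin{align}
\label{horizontal}
|\pi(A\wedge P_\xi(v,w))|_{\de^{v'}}&\approx\de^{-(F(v,w)-F(v',w))},\\
\label{vertical}
|\ell_\xi(A\wedge P_\xi(v,w))|_{\de^{w'}}&\approx\de^{-(F(v,w)-F(v,w'))}.
\end{align}
In particular,
\begin{equation}
\label{monotone}
F(v,w)-F(v,w')\ \text{ is nonincreasing in }v.
\end{equation}
By (C3) and Taylor's theorem,
\begin{equation}
\label{cap}
\Gamma(S_j\cap B(\xi,\de^u))-\Gamma(\xi)\cov A\wedge P_\xi(u,w)\qquad(u\leq w\leq\min\{2u,1\}).
\end{equation}
With \eqref{horizontal}, this gives
\begin{equation}
\label{contain}
F(u,w)-F(v,w)\geq m(v)-m(u)\qquad(u\leq v\leq w\leq\min\{2u,1\}).
\end{equation}

\subsection{The two-ends condition}

Define the defect inside a cap by
\[
D(u)=F(u,2u)-(m(1)-m(u)),\qquad0\leq u\leq1/2.
\]
By \eqref{contain}, $D$ is nonincreasing and $D(1/2)\geq0$. Define also
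\[
e(w)=-\partial_wF(1/2,w)\in[0,1],\qquad1/2\leq w\leq1.
\]

\begin{lemma}
\label{two-ends}
We have $D(u)\leq\e(1-2u)$ and $\int_w^1e\leq\e(1-w)$.
\end{lemma}

\begin{proof}
Fix $0<u\leq1/2$. We build a configuration at scale $\de^{2u}$. Let $A'=A+A+A+B(C\de^{2u})$ with $C$ a large constant. Let $S_j'$ be a maximal $\de^{2u}$-separated subset of
\[
\bigcup_\xi\big(\xi+\pi(A\wedge P_\xi(u,2u))\big),
\]
where $\xi$ runs over a maximal $\de^u$-separated subset of $S_j$. Condition (C2) persists because $S_j'$ lies within $O(\de^u)$ of $S_j$. Condition (C3) holds because $\Gamma(\xi+\pi z)=\Gamma(\xi)+z+O(\de^{2u})$ for $z\in A\wedge P_\xi(u,2u)$.

The sets in the union have bounded overlap. So \eqref{horizontal} gives
\[
|S_j'|\approx\de^{-(m(u)+F(u,2u)-F(2u,2u))},\qquad|A'|_{\de^{2u}}\approx\de^{-(F(0,0)-F(2u,2u))}.
\]
For $v\leq u$, a ball of radius $\de^v$ contains a proportion $\lessapprox\de^{m(v)}$ of $S_j'$. For $u\leq v\leq2u$, Lemma \ref{calculus} and \eqref{contain} bound this proportion by
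\[
\lessapprox\de^{m(u)+F(u,2u)-F(v,2u)}\leq\de^{m(v)}.
\]
So (C1) holds too. The new configuration has defect at least $\e$, that is,
\[
2u\e\leq F(0,0)-m(u)-F(u,2u)=\e-D(u).
\]
This proves the first bound. For the second, \eqref{contain} gives
\[
F(1/2,w)\leq F(w/2,w)-(m(1/2)-m(w/2)),\qquad F(1/2,1)\geq m(1)-m(1/2).
\]
Subtracting, $\int_w^1e=F(1/2,w)-F(1/2,1)\leq D(w/2)\leq\e(1-w)$.
\end{proof}

For the rest of the proof of Proposition \ref{defect}, put $S=S_0$ and fix $\xi\in S$.

\section{The coarse scales}

The next lemma bounds the branching of $S$ inside a cap by the decrease of $D$.

\begin{lemma}
\label{coarse}
Let $0<\eta\leq u/2$ with $u+\eta\leq1/2$. Let $V\subset\R^n$ be a subspace of dimension $j$, and define $\beta$ by
\[
|\pi_{V^\perp}\nabla\phi(S\cap B(\xi,\de^u))|_{\de^{u+\eta}}\approx\de^{-\beta}.
\]
Then
\[
m(u+\eta)-m(u)\leq\beta+j\min\Big\{\eta,\ \frac{D(u)-D(u+\eta)}2\Big\}.
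\]
\end{lemma}

\begin{proof}
On $B(\xi,\de^u)$ the map $\nabla\phi$ is affine up to an error $O(\de^{2u})$. Let $L=(\nabla^2\phi(\xi))^{-1}V$. The least number of $\de^{u+\eta}$-neighborhoods of translates of $L$ that cover $S\cap B(\xi,\de^u)$ is then $\approx\de^{-\beta}$. One of them contains a $\de^{u+\eta}$-separated set $S'\subset S\cap B(\xi,\de^u)$ with
\begin{equation}
\label{slab}
|S'|\approx\de^{-\gamma},\qquad m(u+\eta)-m(u)-\beta\leq\gamma\leq j\eta.
\end{equation}
It remains to show that $\gamma\leq j(D(u)-D(u+\eta))/2$ when $j\geq1$.

For $\xi'\in S'$, let $g_{\xi'}$ be the indicator function of
\[
\Gamma(\xi')+A\wedge P_{\xi'}(u+\eta,2u+2\eta).
\]
This set has measure $\approx\omega:=\de^{d-F(u+\eta,2u+2\eta)}$. Put $g=\sum_{\xi'}g_{\xi'}$ and $p=2+4/j$.

After parabolic rescaling of $B(\xi,\de^u)$ and an affine change of variables, the hypersurface lies within $O(\de^u)=O(\de^{2\eta})$ of the paraboloid. Moreover, $S'$ becomes a set with separation $\gtrsim\de^\eta$ that lies within $O(\de^\eta)$ of $\R^j\times\{0\}$. The cylindrical form of Theorem \ref{decoupling} and the Hausdorff--Young inequality give
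\begin{equation}
\label{upper}
\|\widehat g\|_p\lessapprox|S'|^{1/2}\omega^{1-1/p}.
\end{equation}

For a lower bound, let $\Pi=\{z\in P_\xi(u,2u):\operatorname{dist}(\pi z,L)<\de^{u+\eta}\}$. The function $g$ is supported in a translate of a group $G$ equivalent to $A\wedge\Pi$. By \eqref{cap} we have $[A\wedge P_\xi(u,2u):\Pi]\geq\beta$, so $\dim G\leq F(u,2u)-\beta$.

The function $k=|G|^{-1}\mathbf 1_{G+G}*\mathbf 1_G$ equals $1$ on $G$. It satisfies $\|\widehat k\|_1\lessapprox1$ and $\|\widehat k\|_2^2\lessapprox|G|$, and hence $\|\widehat k\|_{p'}\lessapprox|G|^{1/p}$. Pairing $g$ with a translate of $k$ gives
\[
|S'|\omega\approx\int g\lessapprox\|\widehat g\|_p|G|^{1/p}.
\]
Together with \eqref{upper}, this yields $|S'|^{p/2}\lessapprox|G|/\omega$. By \eqref{slab},
\[
\Big(1+\frac2j\Big)\gamma\leq F(u,2u)-F(u+\eta,2u+2\eta)-\beta\leq D(u)-D(u+\eta)+\gamma.\qedhere
\]
\end{proof}

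\section{The fine scales}

\subsection{The tangent group}

Let $T=\pi(A\wedge P_\xi(1/2,1))$. For windows $J\subset[1/2,1]$ put
\[
\rho_j(J)=\max_{\dim V=j}\dim(T_J\wedge V),\qquad0\leq j\leq n.
\]
These functions are subadditive, $\rho_0=0$, and $0\leq\rho_{j+1}(J)-\rho_j(J)\leq|J|$. Let $\rho_j'(v)$ be their densities from Lemma \ref{density}. Let
\[
1\geq\theta_1(v)\geq\dots\geq\theta_n(v)\geq0
\]
be the successive slopes of the least concave majorant of $j\mapsto\rho_j'(v)$. Since $\rho_n(J)=\dim T_J$ is additive, \eqref{contain} gives
\begin{equation}
\label{fine-count}
\sum_{i=1}^n\int_{1/2}^1\theta_i=\dim T=F(1/2,1)\geq m(1)-m(1/2).
\end{equation}
The next lemma is where transversality is used.

\begin{lemma}
\label{broad}
For almost every $v$ we have $\theta_1(v)\leq e(v)$.
\end{lemma}

\begin{proof}
Choose $\xi_i\in S_i$ and put $y_i=\nabla\phi(\xi)-\nabla\phi(\xi_i)$ for $1\leq i\leq n$. Let $J=[a,b]$. For $z\in A\wedge P_\xi(a,1)$ we have $y_i\cdot\pi z=\ell_{\xi_i}(z)+O(\de)$. Also $A\wedge P_\xi(a,1)\cov A\wedge P_{\xi_i}(a,a)$. So \eqref{vertical} and \eqref{monotone} give
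\[
\dim(y_i\cdot T_J)\leq F(a,a)-F(a,b)\leq\int_Je.
\]
By (C2), the $y_i$ form a basis with distortion $\lessapprox1$. On any subspace of dimension $j$, some $j$ of them give coordinates with distortion $\lessapprox1$. Hence $\rho_j(J)\leq j\int_Je$, and $\theta_1=\max_{j\geq1}\rho_j'/j\leq e$ almost everywhere.
\end{proof}

\subsection{Comparing coarse and fine scales}

For $0<u<1/2$ define
\[
\la(u)=\min\Big\{1,-\frac{D'(u)}2\Big\},\qquad c_i(u)=\min\Big\{\la(u),\ \essinf_v\big(e(u+v)-\theta_i(v)\big)_+\Big\}.
\]
The essential infimum is over those $v\in(1/2,1-u)$ with $\theta_i(v)>0$ and $e(u+v)<1$. It is $+\infty$ if this set is null. Note that $0\leq c_1\leq\dots\leq c_n\leq\la$.

\begin{lemma}
\label{key}
For almost every $u\in(0,1/2)$ we have $m'(u)\leq\sum_{i=1}^nc_i(u)$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of scales.} By \eqref{monotone}, the mixed derivative $\Omega=\partial_v\partial_wF$ is a locally finite positive measure on $\{0<v<w<1\}$. Call $(u,v)$ \emph{good} if
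\begin{itemize}
\item the conclusion of Lemma \ref{density} holds at $v$ for every $\rho_j$;
\item $u+v$ is a Lebesgue point of $e$;
\item $\Omega(B((v,u+v),r))=O(r^2)$ as $r\to0$.
\end{itemize}
Almost every pair is good. Fix $u$ such that $m$ and $D$ are differentiable at $u$ and $(u,v)$ is good for almost every $v$. Write $\la=\la(u)$, and let $k$ be the number of indices with $c_i(u)<\la$. Given a small $\kappa>0$, choose for each $i\leq k$ a good pair $(u,v_i)$ such that
\[
\theta_i:=\theta_i(v_i)>0,\qquad e_i:=e(u+v_i)<1,\qquad e_i-\theta_i\leq c_i(u)+\kappa\leq\la.
\]

\emph{Step 2: the dot products.} Let $\eta$ be a small dyadic number, and put
\[
C=\de^{-u}\big(\nabla\phi(S\cap B(\xi,\de^u))-\nabla\phi(\xi)\big).
\]
Fix $i\leq k$, and let $[a,b]$ be the dyadic interval of length $\eta$ containing $v_i$. Put
\begin{gather*}
G=A\wedge P_\xi(a,u+a),\qquad G_0=A\wedge P_\xi(b,u+a),\\
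E_i=\de^{-u-a}\ell_\xi(G_0)+B(\de^\eta),\qquad T_i=T_{[a,b]}.
\end{gather*}

Let $\xi'\in S\cap B(\xi,\de^u)$. The plates $P_{\xi'}(a,u+a)$ and $P_\xi(a,u+a)$ are equivalent. So by \eqref{vertical}, the $\de^{u+b}$-covering numbers of $\ell_{\xi'}(G)$ and $\ell_\xi(G_0)$ have the exponents
\[
F(a,u+a)-F(a,u+b)\qquad\text{and}\qquad F(b,u+a)-F(b,u+b).
\]
Their difference is $\Omega([a,b]\times[u+a,u+b])=O(\eta^2)$. On $G_0\subset G$ we have $\ell_{\xi'}=\ell_\xi+O(\de^{u+b})$. By Lemma \ref{calculus}(2), the set $\de^{-u-a}\ell_{\xi'}(G)$ is therefore covered by $\lessapprox\de^{-O(\eta^2)}$ translates of $E_i$. This applies to $\xi'=\xi$ as well. Now
\[
\ell_\xi(z)-\ell_{\xi'}(z)=(\nabla\phi(\xi')-\nabla\phi(\xi))\cdot\pi z,\qquad T\wedge B(\de^a)\cov\pi G.
\]
It follows that
\begin{equation}
\label{products}
y\cdot T_i\ \text{ is covered by }\lessapprox\de^{-O(\eta^2)}\text{ translates of }E_i,\quad\text{for every }y\in C.
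\end{equation}
Moreover, for $0\leq h\leq1$, \eqref{vertical} and \eqref{monotone} show that the $\de^\eta$-covering number of $E_i\wedge B(\de^{\eta(1-h)})$ has exponent
\begin{equation}
\label{thin}
F(b,u+b-h\eta)-F(b,u+b)\leq\int_{u+b-h\eta}^{u+b}e=e_ih\eta+o(\eta).
\end{equation}

\emph{Step 3: blowing up.} Let $\eta\to0$ slowly, and take $\de^\eta$ as the new scale $\de$. By \eqref{products}, we now have $y\cdot T_i\cov E_i$ for all $y\in C$.

Let $Y_N$ be the $N$-fold sumset of $(C\cup-C)+B(\de)$. The numbers $\dim Y_N$ are nondecreasing and bounded. So if $N\to\infty$ slowly, then $|Y_{5N}|\approx|Y_N|$, and Ruzsa's covering lemma shows that $Y=Y_{2N}$ is a group. If $N$ grows slowly enough, we still have $y\cdot T_i\cov E_i$ for all $y\in Y$. By \eqref{thin}, $(T_i,Y)$ is an $e_i$-pair.

Next we find a spread part of $T_i$. Write $r_j=\rho_j'(v_i)$. By Lemma \ref{density},
\[
\max_{\dim V=j}\dim((T_i)_J\wedge V)=r_j|J|\qquad\text{for all windows }J.
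\]
Let $j$ be the largest maximizer of $r_j-j\theta_i$. Then $j\geq i$, and $r_j-r_{j-l}\geq l\theta_i$ for $0\leq l\leq j$. Choose a subspace $V_i$ of dimension $j$ such that $X_i=T_i\wedge V_i$ has dimension $r_j$. The additive function $\dim(X_i)_J$ is at most $r_j|J|$ and has total $r_j$, so it equals $r_j|J|$. For $W\subset V_i$ of dimension $l$, \eqref{rank} and Lemma \ref{windows}(1) give
\[
\dim\pi_W(X_i)_J\geq(r_j-r_{j-l})|J|\geq l\theta_i|J|.
\]
Thus $X_i$ is $\theta_i$-spread. By \eqref{inherit}, $(X_i,\pi_{V_i}Y)$ is an $e_i$-pair.

\emph{Step 4: conclusion.} Corollary \ref{several} provides a window $J$ and a subspace $V$ with
\begin{equation}
\label{from-dot}
\dim\pi_{V^\perp}Y_J+\la|J|\dim V\leq\Big(\sum_{i=1}^nc_i(u)+n\kappa\Big)|J|.
\end{equation}
On the other hand, Lemma \ref{coarse} applies to every subinterval of $[u,u+\eta]$, uniformly in the subspace. We include it in the diagonalization of Step 3 for all subintervals in rational relative position. Since $C\subset Y$ and $m,D$ are differentiable at $u$, it becomes
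\[
m'(u)|J|\leq\dim\pi_{V^\perp}Y_J+\la|J|\dim V.
\]
This holds for all $V$ and all rational windows $J$, hence for all windows by continuity. Compare with \eqref{from-dot} and let $\kappa\to0$.
\end{proof}

\subsection{Summing the contributions}

\begin{proof}[Proof of Proposition \ref{defect}]
Fix $i$. We apply Lemma \ref{roof} with $L=1/2$ to the functions $c_i(t)$, $\theta_i(1-t)$ and $e(1-t)$. The first two conditions in \eqref{roof-1} follow from Lemmas \ref{two-ends} and \ref{broad}. The third holds because
\[
\int_t^{1/2}c_i\leq\frac{D(t)-D(1/2)}2\leq\e\Big(\frac12-t\Big).
\]
By the definition of $c_i$, for almost every $(u,v)$ with $u+v<1$, $c_i(u)>0$ and $\theta_i(v)>0$, either $e(u+v)=1$ or $e(u+v)\geq c_i(u)+\theta_i(v)$. This is \eqref{roof-2} with $w=1-v$. Hence
\[
\int_0^{1/2}c_i+\int_{1/2}^1\theta_i\leq\frac\e2.
\]
Summing over $i$ and using Lemma \ref{key} and \eqref{fine-count}, we obtain
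\[
s\leq m(1)=m(1/2)+\big(m(1)-m(1/2)\big)\leq\frac{n\e}2.\qedhere
\]
\end{proof}

\section{Hausdorff dimension and examples}

\subsection{The lower bound in Theorem \ref{main}}

Suppose that $\hd(NK)\leq t$ for all $N$, and let $0<s<\hd K$. It suffices to show that $t\geq s+\min\{1,2s/n\}$. We use induction on $d$. By Frostman's lemma, localization and an affine change of variables, we may assume that $K\supset\Gamma(\operatorname{supp}\mu)$. Here $\mu$ is a probability measure supported in $B(1)\subset\R^n$ with $\mu(B(\xi,r))\lesssim r^s$.

Suppose first that $\mu$ gives positive mass to the preimage of an affine hyperplane under $\nabla\phi$. After a rotation, this preimage is $\{\partial_n\phi=c\}$. Since $\mu$ has no atoms, $n\geq2$, and the preimage is locally a $C^2$ graph $\xi_n=h(\xi')$. The linear map $(\xi',\xi_n,z_d)\mapsto(\xi',z_d-c\xi_n)$ sends its image under $\Gamma$, in a locally bi-Lipschitz way, onto the graph of
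\[
\widetilde\phi(\xi')=\phi(\xi',h(\xi'))-ch(\xi').
\]
We have $\nabla\widetilde\phi=(\nabla_{\xi'}\phi)(\xi',h(\xi'))$. So $\widetilde\phi$ is $C^3$, and its Hessian is a Schur complement of $\nabla^2\phi$, hence positive definite. Linear maps commute with sums and do not increase dimension. The induction hypothesis gives $t\geq s+\min\{1,2s/(n-1)\}$, which suffices.

Otherwise, we can choose $\xi_0,\xi_1,\ldots\in\operatorname{supp}\mu$ such that any $n+1$ of the vectors $\nabla\phi(\xi_j)$ are affinely independent. For $N\in\mathbb N$ and $j\leq N$, let $\mu_j$ be the normalized restriction of $\mu$ to $B(\xi_j,1/N)$. Put $\sigma=\Gamma_*\mu_0*\dots*\Gamma_*\mu_N$. The measure $\sigma^{*2N}$ is supported in an iterated sumset of $K$. By the mass distribution principle, there are arbitrarily small $\de$ for which some $\de$-ball has $\sigma^{*2N}$-mass at least $\de^{t+1/N}$. Choose such a $\de=\de_N$ so small that $N$ and the Frostman constants of the $\mu_j$ are at most $\log(1/\de)$. We work along this sequence.

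Round each $\Gamma_*\mu_j$ to the lattice $\de\Z^d$, and let $\sigma$ now denote the convolution of the rounded measures. For fixed $k$,
\[
\|\sigma^{*k}\|_2^2\geq\|\sigma^{*N}\|_2^2\geq\|\sigma^{*2N}\|_\infty\gtrapprox\de^t.
\]
So $\|\sigma^{*k}\|_2^2\approx\de^{t_k}$ for a nondecreasing sequence $t_k\leq t$. Let $\widetilde\sigma$ be the reflection of $\sigma$, and put $\nu=(\sigma*\widetilde\sigma)^{*k}$ with $k\to\infty$ slowly. Since $t_k$ converges, $\|\nu*\nu\|_2\approx\|\nu\|_2\gtrapprox\de^{t/2}$.

Theorem \ref{bsg} gives a symmetric set $H$ with $H+H\cov H$, $|H|\lessapprox\de^{-t}$ and $\nu(x+H)\gtrapprox1$. Each rounded measure is a convolution factor of $\nu$, so it gives mass $\gtrapprox1$ to some translate of $H$. By pigeonholing the masses of $\de$-cubes, we obtain $\de$-separated sets $S_j\subset\operatorname{supp}\mu_j$ that satisfy (C1), with $\Gamma(S_j)$ inside a translate of $H+B(C\de)$. Condition (C2) holds by the choice of the $\xi_j$.

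The proof of Lemma \ref{calculus} shows that $A=(H+B(C\de))\wedge B(C)$ is a group at scale $\de$. It has $\dim A\leq t$, and it satisfies (C3) if $C$ is large. Since $\dim S_j\geq s$, Proposition \ref{defect} gives $t-s\geq\min\{1,2s/n\}$. This proves \eqref{main-bound}.

\subsection{Sharpness}

Let $\phi(\xi)=|\xi|^2$ and $0<s\leq n$. If the integers $q_k$ increase fast enough, the set
\[
K_0=\{x\in[0,1]:\operatorname{dist}(x,q_k^{-1}\Z)\leq q_k^{-n/s}\text{ for all }k\}
\]
has Hausdorff dimension $s/n$ \cite[Theorem 8.15]{Falconer}. The product inequality and the obvious coverings show that $K=\Gamma(K_0^n)$ has dimension $s$.

Put $\de_k=q_k^{-n/s}$. For each $N$, the set $N(K-K)$ is bounded and lies within $O_N(\de_k)$ of the lattice $q_k^{-1}\Z^n\times q_k^{-2}\Z$. It is therefore covered by $O_N(q_k^n\min\{q_k^2,\de_k^{-1}\})$ balls of radius $\de_k$. So its dimension is at most $s+\min\{2s/n,1\}$. The group $\langle K\rangle$ is a countable union of translates of these sets. Together with \eqref{main-bound}, this completes the proof of Theorem \ref{main}.

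\begin{remark}
\label{narrow}
\rm
Theorem \ref{discrete} is false without (ii) when $n\geq3$ and $s\leq1$. The example uses the intermediate dimension trick of \cite{Du}. Let $q=\de^{-s/(2n-2)}$ be an integer, and let
\[
S=(q^{-1}\Z\cap[0,1/n])^{n-1}\times(\de^{(1+s)/2}\Z\cap[0,\de^{1/2}]).
\]
Then $|S|\sim\de^{-s}$ and $S$ satisfies (i). Its lift to the paraboloid lies within $\de$ of the progression $S\times(q^{-2}\Z\cap[0,1])$. This progression has only $O(\de^{-s/(n-1)}|S|)$ elements, and $s/(n-1)<\min\{1,2s/n\}$. Every convolution power of the associated Frostman measure therefore occupies fewer $\de$-balls than \eqref{main-bound} would suggest.
\end{remark}

\begin{remark}
\rm
The proof gives no rate of convergence in \eqref{main-bound}. The sharpness statement concerns the paraboloid, and a better bound may hold for other hypersurfaces, such as the sphere.
\end{remark}

\begin{thebibliography}{OWY26}

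\bibitem[And63]{Andrews} G. E. Andrews, \emph{A lower bound for the volume of strictly convex bodies with many boundary lattice points}, Trans. Amer. Math. Soc. 106 (1963), 270--279.

\bibitem[BD15]{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem[BGN97]{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997), 645--669.

\bibitem[Dem26]{Demeter} C. Demeter, \emph{Sharp $L^6$ Fourier moments and $(3,\delta)$-energy estimates for fractal measures on the truncated cone in $\R^3$}, arXiv:2610.23679.

\bibitem[DW25]{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, Ars Inven. Anal. (2025).

\bibitem[Du20]{Du} X. Du, \emph{Upper bounds for Fourier decay rates of fractal measures}, J. Lond. Math. Soc. 102 (2020); arXiv:1908.05753.

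\bibitem[EV66]{EV} P. Erd\H{o}s and B. Volkmann, \emph{Additive Gruppen mit vorgegebener Hausdorffscher Dimension}, J. Reine Angew. Math. 221 (1966), 203--208.

\bibitem[Fal85]{Falconer} K. J. Falconer, \emph{The geometry of fractal sets}, Cambridge University Press, 1985.

\bibitem[HS12]{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem[Hru13]{Hrushovski} E. Hrushovski, \emph{On pseudo-finite dimensions}, Notre Dame J. Form. Log. 54 (2013), 463--495.

\bibitem[Jar26]{Jarnik} V. Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.

\bibitem[Man42]{Mann} H. B. Mann, \emph{A proof of the fundamental theorem on the density of sums of sets of positive integers}, Ann. of Math. 43 (1942), 523--527.

\bibitem[OWY26]{OWY} W. O'Regan, S. Wu and G. Yi, \emph{Two-ends Furstenberg inequality for transversal families and applications to Fourier decay}, arXiv:2607.08461.

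\bibitem[Orp23]{Orponen} T. Orponen, \emph{Additive properties of fractal sets on the parabola}, Ann. Fenn. Math. 48 (2023), 113--139.

\bibitem[OPP24]{OPP} T. Orponen, C. Puliatti and A. Py\"or\"al\"a, \emph{On Fourier transforms of fractal measures on the parabola}, arXiv:2401.17867.

\bibitem[OS23]{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem[OS26]{OS2} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.

\bibitem[RW23]{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem[Tao15]{Tao} T. Tao, \emph{Expansion in finite simple groups of Lie type}, Graduate Studies in Mathematics 164, Amer. Math. Soc., 2015.

\bibitem[TV06]{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

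\bibitem[WW22]{WW} H. Wang and S. Wu, \emph{An improved restriction estimate in $\R^3$}, arXiv:2210.03878.

\bibitem[Wol95]{Wolff} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana 11 (1995), 651--674.

\end{thebibliography}

\end{document}
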